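# A short proof of the treewidth reduction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

The treewidth reduction theorem of Marx, O'Sullivan, and Razgon turns a graph, in linear time, into a graph of bounded treewidth that has the same minimal separators of size at most $k$ between a given set $T$ of terminals. We give a short, self-contained proof. A small change to the Ford–Fulkerson algorithm lets us mark one more vertex of every such separator simultaneously, and after $k$ repetitions all of these separators are completely marked. The resulting treewidth is at most $|T|(k+1)^{2k}$, compared with $|T|^2 2^{O(k^2)}$ in the original proof.

## 1 Introduction

Many cut problems ask for a small separator with an additional property, such as being an independent set. Marx, O'Sullivan, and Razgon [8] showed that a wide range of these problems can be solved in linear time when the size $k$ of the separator is fixed. Their main tool, the *treewidth reduction theorem* [8, Theorem 2.15], replaces the input by a graph of bounded treewidth without changing the inclusionwise minimal separators of size at most $k$ between the terminals. The problem can then be solved by dynamic programming.

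The original proof is an induction on the *excess* of a separator, that is, its size minus the size of a minimum separator. All minimum separators are first covered by a noncrossing chain. In each layer of the chain, and for each choice of two disjoint sets of boundary vertices, an auxiliary instance is built by contraction. The central claim is that a minimal separator meeting the layer gives a minimal separator of smaller excess in one of these instances. The recursive solutions are then combined using the duality between treewidth and brambles. We are not aware of a simpler published proof. The recent edge-cut version of Galby, Sharma, and van der Steenhoven [3] and the separator algorithm of Kenig [4] also proceed by induction on the excess.

The point of this paper is that it suffices to *hit* the small separators. A separator of size at most $k$ that has been hit in $k$ different vertices is covered. Hitting is easy: we try to send $k+1$ units of flow, and whenever a cut blocks the way, we mark its vertices, remove their capacity limits, and continue.

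### 1.1 Results

We prove the treewidth reduction theorem in full, including the linear running time (Theorem 2.6). The only outside facts we use are the basic properties of augmenting paths. The proof has three steps.

- If vertices are marked one at a time, and no connected unmarked set ever has more than $w$ marked neighbors, then the torso of the marked set has treewidth at most $w$ (Lemma 2.2).
- The modified Ford–Fulkerson algorithm hits all separators of size at most $k$ between two given vertices, and keeps this number of neighbors at most $k(k+1)$ (Lemma 2.3).
- Running it inside each unmarked component marks a new vertex of every small minimal separator that is not yet covered (Lemma 2.4).

The argument needs no description of the minimum separators, no excess, no enumeration of boundary partitions, and no brambles. Minimality of a separator is used only once in the marking argument, and always in the input graph. All terminal pairs are handled together. The treewidth bound is $h=|T|(k+1)^{2k}$, and the running time is $O(h\cdot(|V(G)|+|E(G)|))$.

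Several ingredients come from earlier work. From [8] we take the plan of finding nested separators by a flow computation and continuing in the regions between them, as well as the use of $k+1$ copies to make a vertex undeletable. Chains of small separators are used to decrease a deletion budget by Lokshtanov and Ramanujan [6], and in linear time by Lokshtanov, Ramanujan, and Saurabh [7]. Raising capacities on blocking cuts until a prescribed flow exists is a known primal–dual step, used by Assadi et al. [1] to find paths with few shared edges. Nested minimum cuts are found by successive residual searches in [5]. Lemma 2.2 is a form of the standard description of treewidth by elimination orderings (see [2]). Our contribution is the combination of these ideas into the marking procedure of Lemmas 2.3 and 2.4, and its analysis.

## 2 Treewidth reduction

Graphs are finite, simple, undirected, and given by adjacency lists. We write $\|G\|=|V(G)|+|E(G)|$. A vertex set is *connected* if it induces a connected subgraph, and we identify components with their vertex sets. By $N(X)$ we denote the set of vertices outside $X$ that have a neighbor in $X$.

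### 2.1 Treewidth, torso, and thin lists

A *tree decomposition* of a graph assigns a set of vertices, called a *bag*, to each node of a tree. The bags containing any given vertex must form a nonempty subtree, and the two ends of each edge must share a bag. The *width* is the largest bag size minus one, and $\mathrm{tw}(G)$ is the least width of a tree decomposition of $G$. For $M\subseteq V(G)$, the graph $\mathrm{torso}(G,M)$ is obtained from $G[M]$ by making $N(K)$ a clique for every component $K$ of $G\setminus M$.

We control treewidth through the order in which vertices are marked. Lists may contain repetitions, and we use the same letter for a list and for the set of its entries.

**Definition 2.1.** *A list of vertices is $w$-thin in $G$ if, for each of its initial segments $P$, every connected set $B\subseteq V(G)\setminus P$ has at most $w$ neighbors in $P$.*

**Lemma 2.2.** *If $M$ is a $w$-thin list in $G$, then $G[M]$ has a tree decomposition of width at most $w$ in which $N(K)$ is contained in a bag for every component $K$ of $G\setminus M$. In particular, $\mathrm{tw}(\mathrm{torso}(G,M))\le w$.*

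*Proof.* We use induction on the length of the list, starting with one empty bag for the empty list. Suppose that we have the decomposition for an initial segment $P$, and let $v$ be the next entry. We may assume that $v\notin P$. Let $K$ be the component of $G\setminus P$ containing $v$. By thinness, $|N(K)|\le w$. Attach the new bag $N(K)\cup\{v\}$ to a bag containing $N(K)$. The new bag covers all edges between $v$ and $P$. It also contains the neighborhood of each component of $G[K\setminus\{v\}]$, and the other components of $G\setminus P$ are unaffected. □

### 2.2 Separators

For distinct vertices $s,t$ of $G$, an *$s-t$ separator* is a set $S\subseteq V(G)\setminus\{s,t\}$ such that $G\setminus S$ has no $s-t$ path. It is *minimal* if no proper subset of it is an $s-t$ separator.

**Lemma 2.3.** *Let $a,r$ be distinct vertices of a connected graph $H$, and let $k\ge1$. In time $O(k\|H\|)$ we can compute a $k(k+1)$-thin list $Q$ in $H$ that avoids $a$ and $r$ and contains a vertex of every $a-r$ separator of size at most $k$.*

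*Proof.* We use the usual network for vertex cuts. Each vertex $v$ gives an arc $v^-v^+$ of capacity 1, and each edge $uv$ gives arcs $u^+v^-$ and $v^+u^-$ of infinite capacity. The source is $a^+$ and the sink is $r^-$. We start with the zero flow and the empty list $Q$, and perform rounds $j=0,1,\dots,k$.

Round $j$ begins with an integral flow of value $j$ and searches the residual graph from $a^+$. Suppose that the search gets stuck, having reached a set $R$ of nodes with $r^-\notin R$. Then all arcs leaving $R$ are saturated, and no flow enters $R$. Hence exactly $j$ arcs leave $R$, each of capacity 1. They are the arcs $v^-v^+$ for $v$ in some set $Z\subseteq V(H)\setminus\{a,r\}$, and $Z\neq\emptyset$ because $H$ is connected. In this situation we

> append the vertices of $Z$ to $Q$, give their arcs infinite capacity, and resume the same search from the nodes $v^+$, $v\in Z$.

Each resumption reaches a new node, so the search eventually reaches $r^-$. We then augment the flow by one unit, which ends the round.

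Each node is scanned at most once per round. To find $Z$, we record the saturated arcs met since the search was last stuck, and keep those whose heads are still unreached. Thus a round takes time $O(\|H\|)$.

The final flow has value $k+1$. If an $a-r$ separator $S$ avoids $Q$, then the arcs $v^-v^+$ with $v\in S$ still have capacity 1, and they meet every path from the source to the sink. Therefore $|S|\ge k+1$.

It remains to prove thinness. Let $Z_1,\dots,Z_q$ be the sets appended in round $j$, and let $R_1\subset\dots\subset R_q$ be the corresponding reached sets. The sets $Z_i$ are disjoint, since the capacity of an arc is raised at most once. We claim:

$$\text{if } u\in Z_i,\ v\in Z_\ell,\text{ and } \ell\ge i+2,\text{ then every } u-v \text{ path in } H \text{ has an internal vertex in } Z_{i+1}.$$

Indeed, such a path gives a directed path in the network from $u^+\in R_{i+1}$ to $v^+\notin R_{i+1}$. This path uses an arc leaving $R_{i+1}$, and these arcs correspond to the vertices of $Z_{i+1}$.

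Now let $B$ be a connected set avoiding an initial segment $P$ of $Q$. If $B$ had neighbors in both $Z_i\cap P$ and $Z_\ell\cap P$ with $\ell\ge i+2$, then $B$ would meet $Z_{i+1}$ by the claim. This is impossible, as $Z_{i+1}\subseteq P$. So the neighbors of $B$ in $P$ that were appended in round $j$ lie in at most two of the sets $Z_i$. Summing over the rounds, $B$ has at most $\sum_{j=0}^k 2j=k(k+1)$ neighbors in $P$. □

### 2.3 Treewidth bound for minimal $s-t$ separators

The next lemma makes one step of progress on all small minimal separators at once.

**Lemma 2.4.** *Let $k,w\ge1$, and let $M$ be a $w$-thin list in $G$. In time $O(kw\|G\|)$ we can extend $M$ to a $(k+1)^2w$-thin list $M'$ with the following property. If $s,t\in M$ and $S\not\subseteq M$ is a minimal $s-t$ separator of size at most $k$, then $S$ contains a vertex of $M'\setminus M$.*

*Proof.* For each component $K$ of $G\setminus M$, choose any vertex $r_K\in K$ and append it to the list. Then, for each $a\in N(K)$, append the list $Q_{K,a}\subseteq K$ given by Lemma 2.3 for the vertices $a,r_K$ of the connected graph $G[K\cup\{a\}]$. Since $M$ is $w$-thin, we have $|N(K)|\le w$. Each graph $G[K\cup\{a\}]$ can be built from the adjacency lists of the vertices in $K$, so the total time is $O(kw\|G\|)$.

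Let $S$ be as in the statement. Choose $v\in S\setminus M$, and let $K$ be the component of $G\setminus M$ containing $v$. By minimality, some $s-t$ path meets $S$ only in $v$. On this path, let $a$ be the last vertex of $M$ before $v$, and let $b$ be the first vertex of $M$ after $v$. Then $a,b\in N(K)\setminus S$, and in $G\setminus S$ the vertex $a$ is connected to $s$ and $b$ is connected to $t$.

Suppose that $S\cap K$ contains no appended vertex. Then it avoids $r_K$ and $Q_{K,a}$. By Lemma 2.3, it is not an $a-r_K$ separator of $G[K\cup\{a\}]$, so $a$ is connected to $r_K$ in $G\setminus S$. The same holds for $b$. Thus $s$ is connected to $t$ in $G\setminus S$, a contradiction.

To check thinness, let $B$ be a connected set avoiding an initial segment $P$ of $M'$. We may assume that $P$ extends $M$, so $B$ lies in one component $K$ of $G\setminus M$. A neighbor of $B$ in $P$ belongs to $N(K)$, or equals $r_K$, or was appended as part of one of the at most $w$ lists $Q_{K,a}$. The part of $Q_{K,a}$ appended so far is an initial segment of it that avoids $B$, and hence contains at most $k(k+1)$ neighbors of $B$. The total is at most
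$$w+1+wk(k+1)\le (k+1)^2w. \qquad \square$$

**Corollary 2.5.** *Let $G$ be a graph, let $T\subseteq V(G)$ be nonempty, let $k\ge0$, and put $h=|T|(k+1)^{2k}$. In time $O(h\|G\|)$ we can compute an $h$-thin list $M\supseteq T$ that contains every minimal $s-t$ separator of size at most $k$, for all $s,t\in T$. In particular, $\mathrm{tw}(\mathrm{torso}(G,M))\le h$.*

*Proof.* List $T$ in any order. This list is $|T|$-thin. Apply Lemma 2.4 to it $k$ times in succession. Each application adds a new vertex from every separator in question that is not yet contained in the list, and these separators have at most $k$ vertices. The running time is $O\big(\sum_{i=0}^{k-1}k|T|(k+1)^{2i}\|G\|\big)=O(h\|G\|)$. The treewidth bound follows from Lemma 2.2. □

We can now prove the main theorem. We assume $T\ne\emptyset$, since otherwise the empty graph can be returned.

**Theorem 2.6** (The treewidth reduction theorem). *Given a graph $G$, a nonempty set $T\subseteq V(G)$, and an integer $k\ge0$, let $C$ be the union, over all $s,t\in T$, of the minimal $s-t$ separators of size at most $k$. Put $h=|T|(k+1)^{2k}$. In time $O(h\|G\|)$ we can construct a graph $G^*$ such that*

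1. *$C\cup T\subseteq V(G^*)$;*
2. *for all $s,t\in T$ and all $S\subseteq V(G^*)$ with $|S|\le k$, the set $S$ is a minimal $s-t$ separator of $G^*$ if and only if $S\subseteq C\cup T$ and $S$ is a minimal $s-t$ separator of $G$;*
3. *$\mathrm{tw}(G^*)\le h$;*
4. *$G^*[C\cup T]=G[C\cup T]$.*

*Proof.* Let $M\supseteq C\cup T$ be the list given by Corollary 2.5. We obtain $G^*$ from $G$ by replacing each component $K$ of $G\setminus M$ with a set $I_K$ of $k+1$ new vertices, each with neighborhood $N(K)$. This takes time $O((k+1)\|G\|)$. As $G^*[M]=G[M]$, properties 1 and 4 hold.

For property 3, take the tree decomposition of $G[M]$ from Lemma 2.2. For each $x\in I_K$, attach the bag $N(K)\cup\{x\}$ to a bag containing $N(K)$. Since $|N(K)|\le h$, the width remains at most $h$.

For property 2, let $S\subseteq V(G^*)\setminus\{s,t\}$ have size at most $k$. Every set $I_K$ has a vertex outside $S$. Hence a passage of a path through $K$ can be replaced by a visit to $I_K\setminus S$, and conversely a visit to $I_K$ can be replaced by a passage through $K$. It follows that $S$ is an $s-t$ separator of $G^*$ if and only if $S\cap M$ is an $s-t$ separator of $G$.

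Applying this to both $S$ and $S\cap M$ shows that every minimal $s-t$ separator of $G^*$ of size at most $k$ lies in $M$. The same is true in $G$, where these separators lie in $C\subseteq M$. Among subsets of $M$ of size at most $k$, the two graphs have the same $s-t$ separators, and therefore the same minimal ones. This proves property 2. □

**Remark 2.7.** For $T=\{s,t\}$, the intermediate statement [8, Lemma 2.11] produces a covering set that avoids $s$ and $t$. This form can be obtained in the same way. Start with the empty list, and give the arcs $s^-s^+$ and $t^-t^+$ infinite capacity in every network. Lemma 2.3 then holds for separators avoiding $s$ and $t$, and neither vertex is ever appended.

In Lemma 2.4, if $K$ meets $\{s,t\}$, choose $r_K\in K\cap\{s,t\}$ and do not append it. Let $a$ range over $(N(K)\cup(K\cap\{s,t\}))\setminus\{r_K\}$. The proof goes through with $a$ and $b$ taken to be the vertices of $M\cup\{s,t\}$ nearest to $v$ on the path. Each step now turns $w$ into at most $w+1+(w+2)k(k+1)$, so the final bound is again $(k+1)^{O(k)}$.

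## 3 Conclusions

We have derived the treewidth reduction theorem by repeating a single marking step $k$ times. Theorem 2.6 can be used in place of [8, Theorem 2.15] in any application. As a function of $k$, its treewidth bound is $2^{O(k\log k)}$ rather than $2^{O(k^2)}$. The analysis in [8] remains sharper when the excess is very small.

Two questions about the method seem natural.

- The hypercube example in [8, Remark 2.14] shows that the treewidth of the torso cannot be bounded by a polynomial in $k$. Can the marking step be arranged so that both the treewidth and the factor in the running time are $2^{O(k)}|T|$?
- Undirected flow-augmentation [5] also proceeds through chains of minimum cuts. Can it be simplified in a similar way?
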